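\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\crg}{cr}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Int}{int}

\title{The size of basic crossing-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v r\'ak, Hlin\v en\'y and Mohar proved that the $2$-connected $c$-crossing-critical graphs are generated from finitely many basic graphs by copying bounded parts of bands and fans. They gave no explicit bound on the basic graphs. We prove such a characterization, with a simpler copying rule, in which the bound is a tower of twos of height $O(c)$, and we show that height $c-3$ is necessary. For the original rule we prove the same lower bound, and an upper bound of height $O(c^2)$. If the inserted parts need not be copies, then basic graphs with $2^{2^{O(c\log c)}}$ vertices suffice. Our main tool also lowers the exponential bound on the path-width of $c$-crossing-critical graphs to $O(c^2)$.
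\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{crossing number} $\crg(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. Kuratowski's theorem describes the minimal graphs of crossing number at least one, and one would like a similar description for larger values.

\begin{definition}[crossing-critical]
A graph $G$ is \emph{$c$-crossing-critical} if $\crg(G)\ge c$ and all its proper subgraphs have crossing number less than $c$. If moreover $\crg(G)=c_0$, then $G$ is \emph{$(c,c_0)$-crossing-critical}.
\end{definition}

For $c\ge2$ there is no finite list, even up to subdivisions~\cite{Siran,Kochol}. The known infinite families contain long plane strips of tiles. Such a strip either runs between two faces and is called a \emph{band}~\cite{Kochol,Hl02}, or runs between a face and a vertex and is called a \emph{fan}~\cite{DM}. For $c=2$, Bokal, Oporowski, Richter and Salazar~\cite{BORS} found all the tiles.

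For general $c$, the best available description is due to Dvo\v r\'ak, Hlin\v en\'y and Mohar~\cite[Theorem~5.4]{DHM}. They show that for all $c\le c_0$ there is an integer $n$ with the following property. The optimally drawn $2$-connected $(c,c_0)$-crossing-critical graphs are exactly those that arise from such graphs with at most $n$ vertices, the \emph{basic graphs}, by \emph{nothing-new expansions}. Each expansion acts on a band or fan with at most $n$ vertices and inserts a copy of a part of it. Their proof passes through several layers of Ramsey-type arguments, and no value of $n$ is stated. The lack of information about the basic graphs is pointed out in~\cite{DHM}, and again in the recent paper~\cite{CGHMW}. We know of no earlier explicit bound on $n$ for general~$c$.

Let $\exp^j$ be the $j$-fold iterate of $x\mapsto2^x$, and let $\tow(j)=\exp^j(1)$. All implied constants in this paper are absolute. We prove the following.

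\begin{enumerate}[(R1)]
\item\label{r:upper} The characterization holds with $n=\tow(O(c))$ for a copying operation that we call \emph{replication} (Theorem~\ref{thm:main}). Every inserted tile, together with its neighborhood in the strip, is a copy of one already present. The order of the height is optimal, since $n>\tow(c-3)$ is necessary for $c=c_0\ge3$ (Theorem~\ref{thm:lower}).
\item\label{r:orig} The theorem of~\cite{DHM}, with its own operation, holds with $n=\tow(O(c^2))$ (Theorem~\ref{thm:orig}). It also requires $n>\tow(c-3)$, so its bound cannot be made elementary.
\item\label{r:elem} If the inserted parts need not be copies, then an exact characterization by local insertion rules holds with $n=2^{2^{O(c\log c)}}$, without any connectivity assumption (Theorem~\ref{thm:elem}).
\item\label{r:pw} Every $c$-crossing-critical graph has path-width $O(c^2)$ (Theorem~\ref{thm:pw}). The earlier bounds, both due to Hlin\v en\'y, are $2^{O(c^3\log c)}$ from above~\cite{Hl03} and $\Omega(c)$ from below~\cite{Hl02}.
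\end{enumerate}

The tower appears because a tile of a band may itself contain long bands, whose tiles contain long bands again. At each level, a band can avoid repetitions by listing all possible tiles of the level below, which costs one exponentiation. So the main task is to show that there are only $O(c)$ levels.

We do this by bounding the length of a nested sequence of closed curves. Nests of cycles and paths in crossing-critical graphs were studied by Hlin\v en\'y~\cite{Hl03} and by Hlin\v en\'y and Salazar~\cite{HS}. Quadratic bounds on their depth were given by Hern\'andez-V\'elez, Salazar and Thomas~\cite{HST} and in~\cite{DHM}. In those nests, all members meet in the same place. Our Theorem~\ref{thm:nest} allows the place where consecutive members touch to move, and its bound is linear. From it we find bands and fans directly, without the path decompositions and semigroups used in~\cite{DHM}.

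To show that replication preserves criticality, we view a band as a word over its tiles. A drawing with few crossings affects only a few short factors of this word, and the stretches between them can be rewritten freely. This avoids the analysis of twists and edge cuts in~\cite{DHM}. The edge-cut condition in their operation is what causes the extra factor of $c$ in~\ref{r:orig}.

\subsection*{Paper organization}

Section~\ref{sec:prelim} contains the definitions and the bound on nests. Section~\ref{sec:bands} finds long bands or fans with small tiles, and Section~\ref{sec:repl} introduces replication. Statements \ref{r:upper} and \ref{r:orig} are proved in Section~\ref{sec:main}, statement \ref{r:elem} in Section~\ref{sec:elem}, and statement \ref{r:pw} in Section~\ref{sec:pw}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges but no loops. Drawings are on the sphere and are considered up to homeomorphism.

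\subsection{Drawings of crossing-critical graphs}

The \emph{planarization} of a drawing is the plane graph obtained by turning the crossings into vertices of degree four; we still call these vertices crossings. A \emph{$(c,c_0)$-pair} $(G,\Gamma)$ consists of a $2$-connected $(c,c_0)$-crossing-critical graph $G$ and a drawing $\Gamma$ of $G$ with $c_0$ crossings.

Richter and Thomassen~\cite{RT} proved that $c_0\le\lceil 5c/2+16\rceil$ for every $(c,c_0)$-crossing-critical graph (see~\cite{CGHMW} for an improvement). So we always assume $c_0=O(c)$. The crossing number is additive over blocks. Hence a $(c,c_0)$-crossing-critical graph has at most $c_0$ blocks, and each of them is $(k,k)$-crossing-critical for some $1\le k\le c_0$.

The next statement collects Observation~2.4, Theorem~2.8 and Lemma~2.9 of~\cite{DHM}; the case of two vertices in~(b) comes from~\cite{HS,HST}.

\begin{theorem}\label{thm:known}
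There is a constant $C_0$ such that the planarization $H$ of every $(c,c_0)$-pair has the following properties.
\begin{enumerate}[(a)]
\item $H$ is $2$-connected.
\item Consider a family of paths in $H$ avoiding the crossings. Suppose that they join the same two vertices and are otherwise disjoint, or that they join one vertex $u$ of a face to other vertices of this face and are disjoint apart from $u$. Then the family has fewer than $C_0c^2$ members.
\end{enumerate}
\end{theorem}

\subsection{Redrawing a bridge}

Let $K$ be a subgraph of a graph $J$. A \emph{$K$-bridge} is either an edge outside $K$ with both ends in $K$, or a component of $J-V(K)$, called the \emph{nucleus}, together with the edges joining it to $K$. Its vertices in $K$ are its \emph{attachments}. To \emph{replace a bridge by a star} is to contract its nucleus and keep one edge to each attachment. Redrawing along an uncrossed cycle is a standard tool~\cite{Hl03,Grohe,DHM}, which we use in the following form.

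\begin{observation}\label{obs:subst}
Let $K$ be a cycle in $J$, let $B$ be a $K$-bridge with a nucleus, and let $J^\circ$ arise by replacing $B$ by a star. Let $K'$ be any cycle that meets $B$ exactly in its attachments, in the same cyclic order as $K$. Suppose we have a drawing of $J^\circ$ in which $K$ and the star are uncrossed, and a drawing of $B\cup K'$ in which $K'$ is uncrossed. Then $J$ has a drawing whose crossings are those of these two drawings.
\end{observation}
\begin{proof}
In the second drawing, $B$ lies in one closed disk bounded by $K'$. In the first, the star has a thin neighborhood that is a closed disk meeting the rest of the drawing only in the attachments. These appear on its boundary in the order of $K$. A homeomorphism between the two disks puts $B$ in place of the star.
\end{proof}

\subsection{Nests in the radial graph}

Let $H$ be a $2$-connected plane graph. Its \emph{radial graph} has a \emph{node} at every vertex of $H$ and a node inside every face of $H$, and each face is joined to the vertices on its boundary. The radial graph is simple and plane. Its closed faces are called \emph{cells}. Each cell is bounded by a $4$-cycle and contains exactly one edge of $H$. A \emph{radial disk} is a closed disk bounded by a cycle of the radial graph, and its \emph{size} is the number of its cells.

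A radial path $vfv'$ through a face $f$ cuts $f$ into two halves. To \emph{push} it to one side is to replace it by the path of $H$ from $v$ to $v'$ that bounds the half on that side.

\begin{definition}[nest]
A \emph{nest} of \emph{length} $h$ is a sequence $\Delta_1\supseteq\dots\supseteq\Delta_h$ of radial disks in which any two consecutive boundaries share at most one node.
\end{definition}

A node on two boundaries of a nest lies on all boundaries between them. So every subsequence of a nest is a nest.

\begin{lemma}\label{lem:guard}
Let $\Delta_0\supseteq\dots\supseteq\Delta_{49}$ be a nest in the planarization of a $(c,c_0)$-pair $(G,\Gamma)$, and suppose that $A=\Delta_0\setminus\Int\Delta_{49}$ contains no crossing. Then $G$ has a cycle $K\subseteq A$ with two distinct bridges $B^-$ and $B^+$ such that $B^-$ contains all edges outside $\Delta_0$ and $B^+$ contains all edges inside $\Delta_{49}$. Both bridges have a nucleus.
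\end{lemma}
\begin{proof}
If two consecutive disks among $\Delta_0,\Delta_7,\dots,\Delta_{49}$ share a boundary node, keep the eight disks of the nest from one to the other. Otherwise keep $\Delta_0,\Delta_7,\dots,\Delta_{49}$. It suffices to treat the kept disks, which we rename $\Delta_0,\dots,\Delta_7$. Any two of their boundaries $\gamma_0,\dots,\gamma_7$ intersect in the same set $Z$, and $|Z|\le1$. Put $A_i=\Delta_{i-1}\setminus\Int\Delta_i$, so that $A_i\cap A_j\subseteq Z$ for $|i-j|\ge2$.

Push $\gamma_{i-1}$ inwards at each of its faces not in $Z$. Such a face is disjoint from $\Delta_i$, so this is a homotopy within $A_i$. The resulting closed walk therefore contains a simple closed curve $\varphi_i\subseteq A_i$ separating the exterior of $\Delta_{i-1}$ from the interior of $\Delta_i$. If $Z$ contains no face, then each $\varphi_i$ is a cycle of $G$, and we let $K=\psi=\varphi_3$.

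Suppose that $Z=\{f\}$ for a face $f$. Then $\varphi_i$ must pass through the node $f$, so it consists of a path $P_i$ of $G$ and the two edges of $\gamma_{i-1}$ at $f$. Two sectors of $f$ lie between $\gamma_2$ and $\gamma_4$. They are bounded by disjoint subpaths $Q,Q'\subseteq A_3\cup A_4$ of the boundary of $f$, and each of the disjoint paths $P_3,P_5$ joins $Q$ to $Q'$. Take minimal subpaths $P\subseteq P_3$ and $P'\subseteq P_5$ from $Q$ to $Q'$, and let $K$ be the cycle in $P\cup P'\cup Q\cup Q'$. Close $P$ to a simple closed curve $\psi$ by two radial edges at $f$. As $\psi$ leaves the node $f$ through both sectors, it separates the exterior of $\Delta_2$ from the interior of $\Delta_4$.

In both cases $K\subseteq\Delta_2\setminus\Int\Delta_5$, and $\psi$ meets the drawing only in $K$. Hence no $K$-bridge contains both an edge outside $\Delta_0$ and an edge inside $\Delta_7$.

The part of $\varphi_1\setminus Z$ that belongs to the drawing is connected, uncrossed and disjoint from $K$, and it contains a vertex. So it lies in a single bridge $B^-$, which has a nucleus. Let $e$ be an edge outside $\Delta_0$. Since $G$ is $2$-connected, the bridge containing $e$ has an attachment $v\notin Z$. If $Z$ consists of a vertex, then this vertex lies on $K$. So this bridge contains a curve from $e$ to $v$ avoiding $Z$. As $v\in\Int\Delta_1$, the curve meets $\varphi_1$, and thus $e$ belongs to $B^-$. The same argument with $\varphi_7$ gives $B^+$.
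\end{proof}

\begin{theorem}\label{thm:nest}
In the planarization of a $(c,c_0)$-pair $(G,\Gamma)$, every nest has length at most $400c_0$.
\end{theorem}
\begin{proof}
Let $\Delta_1\supseteq\dots\supseteq\Delta_h$ be a nest and let $t=\lfloor h/51\rfloor$; we may assume $t\ge1$. The \emph{position} of a crossing of $\Gamma$ is the largest $j\le t$ such that it lies in $\Delta_{51j-50}$, or $1$ if there is no such $j$. Let $x_j$ be the number of crossings with position $j$, and call $j$ \emph{empty} if $x_j=0$.

A crossing has degree four in the radial graph, so it lies on at most two boundaries of the nest. Thus a crossing with position greater than $j$ lies in $\Int\Delta_{51j-1}$, while one with position less than $j$ lies outside $\Delta_{51j-50}$. For each empty $j$, Lemma~\ref{lem:guard} therefore applies to $\Delta_{51j-50},\dots,\Delta_{51j-1}$. It gives a cycle $K_j$ with bridges $B_j^-$ and $B_j^+$. These cycles are pairwise edge-disjoint.

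We claim that every $j$ lies in an interval $I\subseteq\{1,\dots,t\}$ with
\begin{equation}\label{eq:dense}
|I|\le3\sum_{i\in I}x_i.
\end{equation}
If $j$ is not empty, take $I=\{j\}$. Otherwise choose an edge $e$ of $K_j$ and a drawing $D$ of $G-e$ with fewer than $c_0$ crossings. Let $a<j<b$ be the nearest empty indices for which $K_a$ and $K_b$ are uncrossed in $D$. If one of them does not exist, put $a=0$ or $b=t+1$, and omit the corresponding bridge below. Let $I=\{a+1,\dots,b-1\}$ and $x=\sum_{i\in I}x_i$.

The edges of $B_b^+$ and of the cycles $K_i$ with $i>a$ belong to $B_a^+$, and hence not to $B_a^-$. The symmetric statement holds for $B_b^+$. In particular, neither $B_a^-$ nor $B_b^+$ contains $e$, and they can be replaced by stars independently. In $\Gamma$, each of these two bridges crosses only itself, and together they contain all crossings with positions outside $I$. Contracting them in the planarization gives a drawing, with $x$ crossings, of the graph with the two stars. By Observation~\ref{obs:subst}, we can put the two bridges back as they are drawn in $D$.

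Let $y$ be the number of crossings of $D$ that are not between two edges of $B_a^-$ or two edges of $B_b^+$. We have drawn $G$ with at most $x+(c_0-1-y)$ crossings, so $y\le x-1$. For each empty $i\in I\setminus\{j\}$, the cycle $K_i$ takes part in one of these $y$ crossings, so there are at most $2y$ such indices. At most $x$ indices in $I$ are not empty. Hence $|I|\le2y+1+x\le3x$, which proves~\eqref{eq:dense}.

A minimal cover of $\{1,\dots,t\}$ by such intervals covers each index at most twice. Thus $t\le6c_0$ and $h<51(6c_0+1)\le400c_0$.
\end{proof}

\begin{observation}\label{obs:diam}
If every nest in a $2$-connected plane graph has length at most $d$, then its radial graph has diameter at most $2d+2$.
\end{observation}
\begin{proof}
Suppose that nodes $o$ and $z$ are at distance at least $2d+3$. For $j=0,2,\dots,2d$, consider the union of the cells having a corner within distance $j$ of $o$. Its boundary separates $o$ from $z$ and uses only nodes at distance $j+1$ or $j+2$ from $o$. So we get $d+1$ disjoint radial cycles separating $o$ from $z$, and they bound a nest.
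\end{proof}

\section{Finding bands and fans}\label{sec:bands}

We first find many disjoint short radial paths between two nodes, with little of the graph between consecutive paths. We then turn them into a band or a fan.

\subsection{Books in plane graphs}

In this subsection, $H$ is a $2$-connected plane graph whose nests have length at most $d$. Put $r=2d+2$ and $\ell=4r+2$. A radial path is \emph{short} if it has length at most $2r+1$. An \emph{$\ell$-disk} is a radial disk whose boundary has length at most $\ell$.

\begin{definition}[book]
Let $x$ and $y$ be distinct nodes. A \emph{book} with \emph{poles} $x,y$ consists of internally disjoint short $x$--$y$ paths $\pi_0,\dots,\pi_m$, its \emph{pages}, lying in this order in a disk bounded by $\pi_0\cup\pi_m$. The $m$ closed disks between consecutive pages are its \emph{leaves}.
\end{definition}

The following lemma resembles the region decompositions of Alber, Fellows and Niedermeier~\cite{AFN}.

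\begin{lemma}\label{lem:cover}
An $\ell$-disk $\Delta$ with boundary $\gamma$ is the union of at most $4\ell$ $\ell$-disks, each of which
\begin{enumerate}[(i)]
\item is a cell, or
\item has at most one node on $\gamma$, or
\item has exactly two nodes on $\gamma$ and is bounded by two short paths between them.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a breadth-first search forest of the radial graph in $\Delta$, with the nodes of $\gamma$ as roots. By Observation~\ref{obs:diam}, it has depth at most $r$. Define a graph $T^*$ whose vertices are the cells of $\Delta$ and one \emph{outer} vertex for each edge of $\gamma$. Its edges are dual to the radial edges in $\Delta$ that are not in the forest. The forest becomes a spanning tree when $\gamma$ is contracted, so $T^*$ is a tree. Its maximum degree is at most four. Let $T_0$ be its minimal subtree containing the outer vertices.

A non-forest edge with both ends in one tree closes a cycle of length at most $2r+1$ with at most one node on $\gamma$. Its dual edge cuts off from $T^*$ exactly the cells inside this cycle, and so is not in $T_0$. A non-forest edge between trees with roots $x\ne y$ extends to a short $x$--$y$ path. Its dual edge is in $T_0$ and separates the outer vertices of the two $x$--$y$ arcs of $\gamma$.

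The tree $T_0$ has at most $\ell-2$ vertices of degree at least three, and they cut it into at most $2\ell-3$ paths. Each such vertex is a cell, and at most one subtree outside $T_0$ hangs from it. This gives a disk of type (i) and at most one of type~(ii).

All edges of one of the paths separate the same two arcs of $\gamma$. So they are dual to edges between the same two trees, say with roots $x$ and $y$. Suppose that the path has an inner vertex. The edges dual to its first and last edge, together with a path in each of the two trees, form a cycle of length at most $\ell$. This cycle encloses exactly the inner vertices of the path and the subtrees hanging from them. It has no node on $\gamma$ other than $x$ and $y$, so it bounds a disk of type (ii) or~(iii).
\end{proof}

\begin{theorem}\label{thm:book}
Let $M$ be any function from positive integers to positive integers. Put $s_0=4\ell$ and $s_{i+1}=16\ell^2s_iM(s_i)$. If $H$ has more than $s_d$ edges, then for some $i<d$ it has a book with $M(s_i)$ leaves, each of size at most $s_i$.
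\end{theorem}
\begin{proof}
Suppose not. The \emph{rank} of an $\ell$-disk is the largest length of a nest of $\ell$-disks starting with it. We show by induction on $i\le d$ that every $\ell$-disk of rank at most $i$ has size at most $s_i/4\ell$. This is vacuous for $i=0$. Note that cells satisfy the size bound for every $i$.

Let $\Delta$ have rank at most $i+1$ and boundary $\gamma$, and apply Lemma~\ref{lem:cover}. Every $\ell$-disk in $\Delta$ with at most one node on $\gamma$ has rank at most $i$. So the disks of types (i) and (ii) have size at most $s_i/4\ell$.

Consider a disk of type (iii), with nodes $x,y$ on $\gamma$. Extend its two sides to a maximal family of internally disjoint short $x$--$y$ paths in this disk. They form a book. Apply Lemma~\ref{lem:cover} to a leaf $\Lambda$ of this book. A resulting disk of type (iii) cannot contain both $x$ and $y$, since one of its sides would have an inner node and could be added to the family. As $x$ and $y$ are the only nodes of $\gamma$ in $\Lambda$, each resulting disk is a cell or has at most one node on $\gamma$. Hence $\Lambda$ has size at most $s_i$.

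By assumption, the book has fewer than $M(s_i)$ leaves. So $\Delta$ has size at most $4\ell s_iM(s_i)=s_{i+1}/4\ell$, which completes the induction. The union of all cells but one is an $\ell$-disk of rank at most $d$. Therefore $|E(H)|\le s_d/4\ell+1\le s_d$, a contradiction.
\end{proof}

The book given by the theorem has total size at most $s_d$.

\subsection{Sashes in crossing-critical graphs}

Now let $H$ be the planarization of a $(c,c_0)$-pair $(G,\Gamma)$. By Theorem~\ref{thm:nest}, the previous subsection applies with $d=400c_0$.

\begin{lemma}\label{lem:clean}
Let $Y\subseteq V(G)$, let $m\ge2C_0c^2+2$, and consider a book in $H$ with at least $(c_0+|Y|+1)(m+2)$ leaves. Then some $m$ consecutive leaves contain no crossing, and no vertex of $Y$ other than a pole. The poles are two faces, or a face and a vertex not incident with it. Each leaf contains a path of $H$ joining the poles, where reaching a face means reaching its boundary.
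\end{lemma}
\begin{proof}
There are more than four pages, so no pole is a crossing. Any other node lies in at most two leaves, and these are consecutive. This gives the first claim. Each leaf has a side of length at least two. Pushing this side into the leaf at all its inner nodes that are faces gives a walk of $H$ joining the poles, which contains the required path. Paths in non-consecutive leaves are disjoint apart from the poles. Applying Theorem~\ref{thm:known}(b) to every second one of the $m$ leaves gives the claim about the poles.
\end{proof}

The following notions are those of~\cite[Definitions 3.1 and 3.2]{DHM}, apart from the words ``rung'' and ``regular''.

\begin{definition}[sashes and tiles]
Fix two \emph{poles} in $H$: a face $F_1$, and either another face $F_2$ or a vertex $u$ not incident with $F_1$. Let $P_0,\dots,P_m$ be paths of $H$ joining the poles, pairwise disjoint apart from $u$. Extend them by radial edges to curves between the two nodes, and suppose that these curves lie in this order in a disk bounded by the first and the last one. Then the paths are the \emph{rungs} of a \emph{sash}. It is a \emph{band} if both poles are faces, and a \emph{fan} otherwise.

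The \emph{tile} $T_i$ is the subgraph drawn in the closed disk between the curves of $P_{i-1}$ and $P_i$. A \emph{run} is a union of consecutive tiles, and the \emph{support} is the union of all tiles. The \emph{border} of a run consists of its first and last rung and of the parts of the boundaries of $F_1$ and $F_2$ between them.

The sash is a \emph{necklace} if every rung is a single vertex. It is \emph{shelled} if every rung has at least two vertices and the border of every tile is a cycle. It is \emph{regular} if it is a necklace or shelled, and its support contains no crossing.
\end{definition}

In a shelled sash, the border of every run is a cycle. For a band, all references to $u$ below are to be ignored. The next statement is a quantitative form of~\cite[Corollary~3.4]{DHM}.

\begin{corollary}\label{cor:sash}
For every integer $j\ge1$ there is $N\le\tow(O(jc))$ such that the following holds. If $G$ has more than $N$ edges, then for some $s\ge c_0$, the graph $H$ contains a regular sash with $\exp^j(s)$ tiles of at most $s$ edges each, whose support has at most $N$ edges.
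\end{corollary}
\begin{proof}
Write $g=\exp^j$. For an integer $s$, put
\[m_1=g(7s),\qquad s'=21sm_1,\qquad m_2=2m_1(g(s')+1),\]
and let $m=4m_2+8+\lceil2C_0c^2\rceil$ and $M(s)=(c_0+1)(m+2)$. For $s\ge c_0$ we have $M(s)\le\exp^{O(j)}(s)$, so the number $N=s_d$ of Theorem~\ref{thm:book} is at most $\tow(O(jc))$. By that theorem and Lemma~\ref{lem:clean}, for some $s\ge c_0$ there is a book with $m$ leaves of size at most $s$ and without crossings.

In each of the leaves numbered $2,6,\dots,4m_2+2$, take a minimal path of $H$ joining the poles. Its extension by radial edges stays in that leaf and the two neighboring ones. So these paths form a sash with $m_2$ tiles, each contained in seven leaves. By minimality, a rung meets the boundary of each pole face in just one vertex. Hence a fan obtained in this way is shelled, and we are done.

For a band, split the tiles into $2(g(s')+1)$ runs of $m_1$ tiles. If some run has no vertex incident with both poles, it is shelled and has $g(7s)$ tiles of at most $7s$ edges. Otherwise choose such a vertex in every second run. These vertices form a necklace with $g(s')$ tiles. Each of its tiles is contained in three runs, and so has at most $s'$ edges.
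\end{proof}

\section{Replicating tiles}\label{sec:repl}

We regard the tiles of a regular sash as letters. Two tiles are the same letter if a homeomorphism of their disks maps one to the other, preserving each pole and the left and right rung. A sash then spells a word. Conversely, a word defines a plane graph by gluing its tiles along their rungs. We only consider words whose tiles are all of one kind (necklace, shelled band, or fan) and in which the rungs to be glued have equal lengths.

\subsection{Rewriting an uncrossed run}

A word is \emph{attached} in a graph $J$ if its graph is a subgraph of $J$ that meets the other edges of $J$ only in its first and last rung. The next two lemmas play the role of Observation~4.6 and Lemma~4.7 of~\cite{DHM}.

\begin{lemma}\label{lem:flat}
Let a shelled word $T_1\dots T_m$ with rungs $P_0,\dots,P_m$ and graph $S$ be attached in $J$, and let $K$ be a cycle in $T_2\cup\dots\cup T_{m-1}$. Call a $K$-bridge of $J$ \emph{remote} if it contains $P_0-u$ or $P_m-u$, and \emph{loose} if it is neither remote nor contained in $S$. Then a loose bridge has no attachment other than $u$. Deleting the loose bridges and replacing the remote ones by stars gives a planar graph.
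\end{lemma}
\begin{proof}
The paths $P_0-u$ and $P_m-u$ are non-empty and disjoint from $K$. A path from an edge outside $S$ to $K-u$ meets one of them or $u$. If $u\notin K$, then $u$ lies in the nucleus of a remote bridge. This proves the first claim. It also shows that a remote bridge has the same attachments as the one or two $K$-bridges of $S$ in it that contain $P_0-u$ or $P_m-u$; if $u\in K$, then these attach to $u$ through the rungs.

If $P_0-u$ and $P_m-u$ lie in the same bridge of $J$, add to the plane graph $S$ an edge in $F_1$ joining the ends of $P_0$ and $P_m$. The graph in the statement is a minor of the resulting plane graph.
\end{proof}

\begin{lemma}\label{lem:rewrite}
Let a word $TzT'$ be attached in $J$, where $T,T'$ are tiles and $z$ is non-empty. Let $J'$ arise by changing it to a word $Tz'T'$ with $z'$ non-empty. Let $D$ be a drawing of $J$ in which no edge of $TzT'$ is crossed. Then $J'$ has a drawing whose crossings form a subset of the crossings of $D$.
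\end{lemma}
\begin{proof}
In the necklace case, keep one path of $z$ between its two end vertices, erase the rest of $z$, and draw $z'$ along this uncrossed path.

In the shelled case, let $K$ and $K'$ be the borders of $z$ and $z'$. The remote and loose bridges of $K$ in $J$ are the same as those of $K'$ in $J'$. Their attachments lie on the two rungs common to $K$ and $K'$, so they have the same cyclic order on both cycles. Take a plane drawing of the graph that Lemma~\ref{lem:flat} gives for $J'$ and $K'$. Put back the remote bridges as they are drawn in $D$, using Observation~\ref{obs:subst}. Finally, put each loose bridge, as drawn in $D$, into a face incident with its attachment, if it has one.
\end{proof}

\subsection{Replications}

Put $L=12(c_0+1)$ and $\lambda=2L+1$. A \emph{window} of a word is a factor, that is, a contiguous subword, of length $\lambda$. The following definition is inspired by Simon's congruence on words~\cite{Simon}.

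\begin{definition}[replication]\label{def:repl}
Let $p=p_1\dots p_\lambda$ and $q=q_1\dots q_\lambda$ be concatenations of words, called \emph{blocks}, and let $z$ be a non-empty word. Suppose that all blocks have length at least $\lambda$, and that every window of $pq$ and every window of $pzq$ occurs in each of the $2\lambda$ blocks. Changing a regular sash that spells $pq$ into one that spells $pzq$, drawn without crossings in the same disk, is a \emph{replication}. Its \emph{magnitude} is the number of vertices of the new support.
\end{definition}

\begin{lemma}\label{lem:repl}
Let $\{w,w'\}=\{pq,pzq\}$, with $p,q,z$ as in Definition~\ref{def:repl}. Let $(G,\Gamma)$ be a $(c,c_0)$-pair with a regular sash spelling $w$, and let $(G',\Gamma')$ arise by changing $w$ to $w'$. Then $(G',\Gamma')$ is a $(c,c_0)$-pair.
\end{lemma}
\begin{proof}
The drawing $\Gamma'$ has $c_0$ crossings, and the two words use the same letters. In the shelled case every tile is $2$-connected, and hence so are both supports. In the necklace case every vertex of a tile lies on a path between its two ends, and hence the same holds in both supports. In either case $G'$ is $2$-connected.

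Consider a drawing with at most $c_0$ crossings of $G$, or of $G-e$ for an edge $e$. Mark the first and the last tile of $w$, and every tile containing $e$ or a crossed edge. An edge lies in at most two tiles, so at most $4c_0+4=L/3$ tiles are marked. A \emph{cluster} is a maximal run of tiles that are marked or next to a marked tile. Then
\[w=\omega_0z_1\omega_1\dots z_t\omega_t,\]
where $\omega_0,\dots,\omega_t$ are the clusters. There are at most $L/3$ of them, each of length at most $L$. Each $z_i$ is non-empty, and neither its tiles nor the two tiles next to it are marked.

Suppose that $w'=\omega_0z'_1\omega_1\dots z'_t\omega_t$ with all $z'_i$ non-empty. We call this a \emph{placement} of the clusters. Applying Lemma~\ref{lem:rewrite} $t$ times then gives a drawing, with no more crossings, of $G'$ or of $G'$ minus the placed copy of $e$.

We always keep the prefix $\omega_0$ of $p_1$ and the suffix $\omega_t$ of $q_\lambda$ in place. Every cluster lies in a window, so it occurs in every block. Using every second block, any sequence of clusters can therefore be placed in any $L-2$ consecutive blocks, with non-empty gaps before, between and after them. Placing $\omega_1,\dots,\omega_{t-1}$ in $p_2\dots p_{L-1}$ shows that $\crg(G')\le\crg(G)$. This argument is symmetric in $w$ and $w'$, so $\crg(G')=c_0$.

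It remains to show that $\crg(G'-e')<c$ for every edge $e'$ of $G'$. We choose an edge $e$ of $G$, take the clusters of a drawing of $G-e$ with fewer than $c$ crossings, and find a placement that sends $e$ to $e'$.
\begin{itemize}
\item If $e'$ is outside the support, let $e=e'$ and use the placement above.
\item If $e'$ lies in $p_1\dots p_L$, let $e$ be the same edge in $w$. Its cluster lies in $p_1\dots p_{L+1}$. Keep this cluster and the earlier ones in place, and put the later ones other than $\omega_t$ in $q_2\dots q_{L-1}$. The case of the last $L$ blocks of $q$ is symmetric.
\item Otherwise, take the window of $w'$ centered at a tile containing $e'$. It has an occurrence in the block $p_2$ of $w$. Let $e$ be the copy of $e'$ in this occurrence. The cluster $\omega_i$ containing $e$ lies within the occurrence, so $0<i<t$. Place $\omega_i$ at the corresponding position around $e'$, which lies after $p_{L-1}$ and before $q_{L+3}$. Put $\omega_1,\dots,\omega_{i-1}$ in $p_2\dots p_{L-1}$, and put $\omega_{i+1},\dots,\omega_{t-1}$ in $q_{L+3}\dots q_{2L}$.\qedhere
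\end{itemize}
\end{proof}

\begin{lemma}\label{lem:word}
A word with at most $k$ distinct windows and of length at least $\lambda(2\lambda+2)^k$ has a factor $pzq$ as in Definition~\ref{def:repl}.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is vacuous. Split the word into parts $y_1,\dots,y_{2\lambda+2}$ of length at least $\lambda(2\lambda+2)^{k-1}$. If some part misses a window of the word, apply induction to that part.

Otherwise fix a window $v$, and write $y_{\lambda+1}=\alpha v\alpha'$ and $y_{\lambda+2}=\beta'v\beta$. Let
\[p=y_1\dots y_\lambda\alpha,\qquad z=v\alpha'\beta',\qquad q=v\beta y_{\lambda+3}\dots y_{2\lambda+2}.\]
Every window of $pq$ lies in $pv$ or in $q$, and both are factors of $pzq$. Each of $p$ and $q$ splits into $\lambda$ blocks that contain a whole part.
\end{proof}

\section{The structural theorem and its optimality}\label{sec:main}

\subsection{The upper bound}

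\begin{theorem}\label{thm:main}
For all positive integers $c\le c_0$ there is $n\le\tow(O(c))$ such that the following are equivalent for a graph $G$ with a drawing $\Gamma$.
\begin{enumerate}[(i)]
\item $G$ is $2$-connected and $(c,c_0)$-crossing-critical, and $\Gamma$ has $c_0$ crossings.
\item $(G,\Gamma)$ arises from a $(c,c_0)$-pair with at most $n$ vertices by a sequence of replications of magnitude at most $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:repl} shows that (ii) implies (i). There are $2^{O(s\log(s+1))}$ letters with at most $s$ edges, and $\lambda=O(s)$ for $s\ge c_0$. So there is an absolute constant $j$ such that Lemma~\ref{lem:word} applies to every word of $\exp^j(s)$ such letters. Take $N$ from Corollary~\ref{cor:sash} for this $j$, and let $n=N+1$.

We prove that (i) implies (ii) by induction on the number of edges. We may assume that $G$ has more than $n$ vertices, and hence more than $N$ edges. By Corollary~\ref{cor:sash} and Lemma~\ref{lem:word}, there is a regular sash with at most $n$ vertices spelling a word $pzq$ as in Definition~\ref{def:repl}. By Lemma~\ref{lem:repl}, changing it to $pq$ gives a $(c,c_0)$-pair. This pair has fewer edges, and $(G,\Gamma)$ arises from it by a replication of magnitude at most $n$.
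\end{proof}

\subsection{Nothing-new expansions}

The \emph{breadth} of a run with first rung $P$ and last rung $P'$ is the largest number of edge-disjoint paths in it that join $P-u$ to $P'-u$ and avoid $u$. A sash is \emph{weakly breadth-uniform} if each tile has the same breadth as the support.

A nothing-new expansion~\cite[Definition~5.1]{DHM} acts on a regular sash, and its magnitude is the number of vertices of the support. In a necklace with at least two tiles, it inserts a copy of one tile. In a weakly breadth-uniform shelled sash with six suitably arranged disjoint isomorphic runs, each with at least $8c$ rungs, it inserts a copy of a run. We need only the following facts.

\begin{enumerate}[(D1)]
\item\label{d1} A nothing-new expansion turns a $(c,c_0)$-pair into a $(c,c_0)$-pair. The result contains a regular necklace with at least three tiles, two of which are isomorphic, or a regular shelled sash with more than ten rungs.
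\item\label{d2} There is an absolute constant $a$ with the following property. Let a $(c,c_0)$-pair contain a regular sash with at least $\exp^a(s)$ tiles of at most $s$ edges each, where $s\ge c_0$. Suppose that the sash is a necklace or is weakly breadth-uniform. Then the pair is a nothing-new expansion of a $(c,c_0)$-pair with fewer vertices, of magnitude at most the number of vertices of the support.
\end{enumerate}
These are the definition and the two directions of the proof of~\cite[Theorem~5.4]{DHM}. The length required in~\ref{d2} comes from three applications of the pigeonhole principle~\cite[Observation~5.2 and Corollary~5.3]{DHM}, each costing a bounded number of exponentiations.

\begin{lemma}\label{lem:breadth}
In a regular shelled sash of a $(c,c_0)$-pair $(G,\Gamma)$, every run of $4c_0+3$ tiles has breadth at most $4c_0$.
\end{lemma}
\begin{proof}
Let $T$ be the middle tile, and let $S$ be the union of all tiles of the run but the first and the last. Consider a face $f$ inside $T$ and an edge $e$ on its boundary. Take a drawing $D$ of $G-e$ with fewer than $c_0$ crossings, and let $Z$ consist of $e$ and the edges crossed in $D$. Then $|Z|\le2c_0-1$.

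Suppose that a cycle $K$ of $S-Z$ encloses $e$ in $\Gamma$. The remote $K$-bridges lie outside $K$ in $\Gamma$, so they do not contain $e$. There are no loose bridges, as $G$ is $2$-connected. Lemma~\ref{lem:flat} and Observation~\ref{obs:subst} then give a drawing of $G$ with fewer than $c_0$ crossings, which is impossible.

So some curve leads from $f$ out of the border of $S$ and meets $S$ only in inner points of edges of $Z$. It cannot cross all $2c_0+1$ rungs of $S$ on one side of $T$. Thus it leaves $S$ into a pole face, and we label $f$ by that face.

In a fan, take $f$ incident with $u$. The curve gives an edge cut of size at most $2c_0-1$ between the end rungs of the run minus $u$. In a band, label $F_1$ and $F_2$ by themselves. Crossing $T$ from $F_1$ to $F_2$, we find two faces with different labels that share an edge. This edge and their curves give a cut of size at most $4c_0-1$.
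\end{proof}

\begin{theorem}\label{thm:orig}
With nothing-new expansions in place of replications, Theorem~\ref{thm:main} holds for some $n\le\tow(O(c^2))$.
\end{theorem}
\begin{proof}
By \ref{d1} and induction, it suffices to find a sash as in~\ref{d2} with at most $n$ vertices in every pair with more than $n$ vertices. Apply Corollary~\ref{cor:sash} with an integer $j\ge a$ to be fixed below. If the sash is a necklace, we are done. Otherwise merge its tiles in runs of $4c_0+3$. The new tiles have at most $s'=(4c_0+3)s$ edges, and breadth at most $b=4c_0$ by Lemma~\ref{lem:breadth}. Define
\[m_b=\exp^a(s'),\qquad m_i=m_{i+1}\exp^a(s'm_{i+1})\quad(0\le i<b).\]

We show by downward induction on $i$ that a run of $m_i$ new tiles with breadth at least $i$ contains a sash as in~\ref{d2}. For $i=b$ the run itself is such a sash. For $i<b$, split it into runs of $m_{i+1}$ tiles. If one of them has breadth at least $i+1$, use induction. Otherwise all of them, and the whole run, have breadth exactly $i$. They are then the tiles of the required sash.

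We have $(4c_0+3)m_0\le\exp^{O(c)}(s)$, so some $j=O(c)$ provides enough tiles. Corollary~\ref{cor:sash} then gives $n\le\tow(O(c^2))$.
\end{proof}

\subsection{The lower bound}

A \emph{$1$-network} is a single edge, with its ends as \emph{terminals}. A \emph{$(k+1)$-network} is obtained by joining one or more $k$-networks in series and adding an edge between the two ends of the series, which are the new terminals. By induction, a $k$-network is the union of $k$ edge-disjoint paths between its terminals, and each of its edges lies in a cut of size $k$ separating the terminals. So networks are breadth-uniform in the sense of~\cite{DHM}. Hlin\v en\'y~\cite{Hl02} likewise makes edges critical by letting an extra edge cross minimum cuts.

Draw a network with all vertices on a horizontal line, and with each added edge above its series. Each added edge creates one \emph{inner face}, whose vertices are the terminals of the members of its series. All vertices are incident with the region below the line. Any other inner face, and any vertex not on a given inner face $f$, is separated from $f$ by the two ends of an edge of $f$.

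For a $c$-network $N$, define $G_N$ as follows. In $K_{3,3}$ with parts $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, call the three edges at $a_1$ \emph{light} and the other six \emph{heavy}. Replace $a_2b_1$ by $N$, and every other heavy edge by $c$ parallel edges. We call the six original vertices \emph{branch vertices}. Let $\Gamma_N$ be the drawing in which $a_1b_3$ crosses the $c$ edges $a_3b_2$, there are no other crossings, and $N$ is drawn as above.

\begin{lemma}\label{lem:example}
$(G_N,\Gamma_N)$ is a $(c,c)$-pair. Every regular shelled sash in it has at most ten rungs. In every regular necklace with at least three tiles, the tiles are unions of consecutive members of one series used in the construction of $N$.
\end{lemma}
\begin{proof}
Clearly $G_N$ is $2$-connected. Choosing one of the $c$ edge-disjoint paths for each heavy edge gives $c^6$ subdivisions of $K_{3,3}$. In any drawing, each of them has a crossing between paths representing independent edges, by the Hanani--Tutte theorem~\cite{Tutte}. One of two independent edges is heavy, so such a crossing serves at most $c^5$ subdivisions. Hence $\crg(G_N)=c$.

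Deleting a light edge leaves a planar graph. Any other edge $e$ lies in a cut of size $c$ in the replacement of a heavy edge. Some light edge is independent of this heavy edge, and $K_{3,3}$ can be drawn so that only these two cross. Routing the light edge along the cut draws $G_N-e$ with $c-1$ crossings. This proves the first claim.

Let $F_0$ be the face below $N$. A non-branch vertex of $G_N$ lies in $N$, and it is incident only with $F_0$ and with inner faces.

Suppose that a regular shelled sash has more than ten rungs. Then three rungs, other than the first and the last, contain no branch vertex apart from $u$. They lie in $N$, and every pole face is $F_0$ or an inner face. In a shelled sash, an inner rung has only one end incident with a given pole face. Since all vertices of $N$ are incident with $F_0$, this face is not a pole. So $F_1$ is an inner face, and the other pole is another inner face or a vertex of $N$ not on $F_1$. Two vertices of $F_1$ then separate the poles in $N$, contrary to the existence of the three rungs.

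Now consider a regular necklace with rungs $v_0,\dots,v_m$, where $m\ge3$, and with support $S$. The branch vertices in $G_N-\{v_0,v_m\}$ lie in one component, because $K_{3,3}$ is $3$-connected. If one of them were in $S$, then all would be. One of them is an end of a crossed edge, so $S$ would contain a crossing. Thus $v_1$ is not a branch vertex. Two inner faces share at most two vertices, so the poles are $F_0$ and an inner face $f$. The radial paths from $F_0$ to $f$ through single vertices cut the sphere into the members of the series of $f$ and one further part. That part contains the crossings, and the last claim follows.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $c\ge3$ there is a $(c,c)$-pair with more than $\tow(c-3)$ vertices that is the result of no replication and of no nothing-new expansion, of any magnitude. Hence $n>\tow(c-3)$ is necessary for $c_0=c$, both in Theorem~\ref{thm:main} and in~\cite[Theorem~5.4]{DHM}.
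\end{theorem}
\begin{proof}
Let $\mathcal N_2$ consist of the two $2$-networks whose series have one and two edges. For every non-empty subset of $\mathcal N_k$, join its members in series in some order and form the corresponding $(k+1)$-network. Let $\mathcal N_{k+1}$ be the set of these networks.

The members of $\mathcal N_k$ are pairwise non-isomorphic as graphs with an unordered pair of terminals. Indeed, deleting an edge between the terminals leaves the series, and its blocks determine the subset. So $|\mathcal N_{k+1}|=2^{|\mathcal N_k|}-1$, and by induction $|\mathcal N_k|\ge\tow(k-2)+1$.

Let $N\in\mathcal N_c$ be built from all of $\mathcal N_{c-1}$. It has more than $\tow(c-3)$ vertices, and each of its series with at least three members consists of pairwise non-isomorphic blocks. By Lemma~\ref{lem:example}, the pair $(G_N,\Gamma_N)$ contains neither kind of sash described in~\ref{d1}. The result of a replication also contains one of these two kinds.
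\end{proof}

\section{Basic graphs of elementary size}\label{sec:elem}

The lower bound uses the requirement that inserted parts be copies. We now drop this requirement, and use the finite-index approach to graph reduction of Arnborg, Courcelle, Proskurowski and Seese~\cite{ACPS}.

Consider graphs with a list of distinguished vertices, called \emph{terminals}. If $A$ and $X$ have equally many terminals, let $A\oplus X$ be their disjoint union with corresponding terminals identified. Write $A\equiv A'$ if $A$ and $A'$ have equally many terminals and, for every $X$,
\[\min(\crg(A\oplus X),c_0+1)=\min(\crg(A'\oplus X),c_0+1).\]
The count below is modeled on the small representatives for planarity of Jansen, Lokshtanov and Saurabh~\cite{JLS}.

\begin{lemma}\label{lem:classes}
Graphs with at most $t$ terminals fall into at most $2^{2^{O(s\log s)}}$ classes of $\equiv$, where $s=t+c_0+1$.
\end{lemma}
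\begin{proof}
An \emph{$(i,j)$-splitting} of $A$ is obtained by subdividing edges with $2i+j$ new vertices, identifying $2i$ of them in pairs taken from distinct edges, and appending the other $j$ to the list of terminals. For $k\le c_0$, we have $\crg(A\oplus X)\le k$ if and only if $A_1\oplus X_1$ is planar for some $(i,j)$-splitting $A_1$ of $A$ and some $(i',j)$-splitting $X_1$ of $X$ with $i+i'+j\le k$.

Let $A_1$ be a planar splitting, and consider the bridges of its terminal set. Delete those with at most one attachment. Replace a bridge $B$ with exactly two attachments $v,v'$ by the edge $vv'$ whenever $B+vv'$ is planar, and keep only one edge between any two terminals. This does not affect the planarity of any $A_1\oplus X_1$. Afterwards no two bridges have the same pair as their set of attachments, since each would show that the other can be replaced.

Take a plane drawing of a remaining bridge $B$. No attachment is a cut vertex of $B$, so each occurs at most once on each facial walk. Two faces cannot share two attachments, since a closed curve through them would split the nucleus. The \emph{record} of the drawing lists the cyclic order of the attachments, up to reversal, on each face that has at least two. A \emph{sketch} of $A_1$ lists, for each bridge, its attachments and the record of one of its plane drawings.

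Consider a simple planar bipartite graph with $a$ vertices on one side. Suppose that the vertices on the other side have degree at least two, and those of degree two have distinct neighborhoods. By Euler's formula it has $O(a)$ edges. Apply this to terminals and bridges, and then to the attachments and recorded faces of each bridge. It follows that a sketch has $O(s)$ entries, so there are $2^{O(s\log s)}$ sketches.

Suppose that $A_1\oplus X_1$ has a plane drawing, and that the sketch it induces is also a sketch of $A_2$. We replace the bridges of $A_1$ by those of $A_2$ one at a time. Whatever is drawn in a recorded face of the old bridge is moved, by a homeomorphism, to the corresponding face of the new bridge. Whatever is drawn in another face is attached to the rest by at most one vertex, and is moved to any face at that vertex. The records of the other bridges do not change. Hence $A_2\oplus X_1$ is planar.

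So the class of $A$ is determined by its number of terminals and by the set of triples $(i,j,\sigma)$ such that $i+j\le c_0$ and $\sigma$ is a sketch of a planar $(i,j)$-splitting of $A$.
\end{proof}

A \emph{slab} is a graph without isolated vertices, drawn without crossings in a closed disk whose boundary it meets only in vertices. These vertices are its terminals. The boundary is divided into a left and a right side by two points, at most one of which is a vertex. Slabs are concatenated by gluing the right side of one to the left side of the next, matching the vertices in order. For example, the leaves in Lemma~\ref{lem:clean} are slabs.

\begin{definition}[neutral insertion]
Let $W=W_1W_2$ and $W'=W_1ZW_2$ be concatenations of slabs. Suppose that $W\equiv W'$, and that the graphs $W-e$, $e\in E(W)$, represent the same set of classes as the graphs $W'-e'$, $e'\in E(W')$. Passing from a graph $W\oplus X$ to $W'\oplus X$ is a \emph{neutral insertion} of \emph{magnitude} $|V(W')|$.
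\end{definition}

The condition involves only $W$ and $W'$, and not the graph $X$ around them.

\begin{theorem}\label{thm:elem}
For all integers $2\le c\le c_0$ there is $n\le2^{2^{O(c\log c)}}$ such that the following holds. A graph is $(c,c_0)$-crossing-critical if and only if it arises from a $(c,c_0)$-crossing-critical graph with at most $n$ vertices by a sequence of neutral insertions of magnitude at most $n$.
\end{theorem}
\begin{proof}
By definition, a neutral insertion and its inverse preserve $(c,c_0)$-crossing-criticality; for an edge $e$ of $X$, apply $W\equiv W'$ to $X-e$. By induction on the number of edges, it remains to show that every $(c,c_0)$-crossing-critical graph $G$ with more than $n$ vertices arises from a graph with fewer edges by a neutral insertion of magnitude at most $n$.

Use Section~\ref{sec:bands} with $d=400c_0$. Two pages contain at most $\ell=O(c)$ vertices. Let $Q\le2^{2^{O(c\log c)}}$ be the number of classes of graphs with at most $\ell$ terminals. Let
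\[m=(Q+1)(Q^2+3)+Q+\lceil2C_0c_0^2\rceil,\]
and let $M$ be the constant function $(2c_0+1)(m+2)$. Then $s_d=4\ell(16\ell^2M)^d\le2^{2^{O(c\log c)}}$. Put $n=2c_0s_d$.

Some block of $G$ has more than $s_d$ edges. Draw it optimally, and apply Theorem~\ref{thm:book} and Lemma~\ref{lem:clean} to it, with $Y$ the set of the fewer than $c_0$ cut vertices of $G$ in this block. We get $G=W'\oplus X$, where $W'=\Lambda_1\dots\Lambda_m$ is a concatenation of leaves and has at most $n$ vertices.

For each class represented by some $W'-e$, choose one such edge $e$ and mark its leaf. At most $Q$ leaves are marked, so some $Q^2+3$ consecutive leaves are unmarked. Hence there are $0<i<j<m$ such that $\Lambda_{i+1},\dots,\Lambda_j$ are unmarked and
\[\Lambda_1\dots\Lambda_i\equiv\Lambda_1\dots\Lambda_j,\qquad
\Lambda_{i+1}\dots\Lambda_m\equiv\Lambda_{j+1}\dots\Lambda_m.\]
In particular, the pages $\pi_i$ and $\pi_j$ contain equally many vertices, so we can form $W=\Lambda_1\dots\Lambda_i\Lambda_{j+1}\dots\Lambda_m$.

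The first equivalence gives $W\equiv W'$, and $W-e\equiv W'-e$ for every edge $e$ of $\Lambda_{j+1}\dots\Lambda_m$. The second gives $W-e\equiv W'-e$ for every edge $e$ of $\Lambda_1\dots\Lambda_i$. All the chosen edges remain in $W$. So passing from $W\oplus X$ to $G$ is a neutral insertion.
\end{proof}

\section{Path-width of crossing-critical graphs}\label{sec:pw}

\begin{theorem}\label{thm:pw}
Every $c$-crossing-critical graph has path-width $O(c^2)$.
\end{theorem}
\begin{proof}
Draw each block optimally. There are $O(c)$ cut vertices and ends of crossed edges, and we can add them to all bags. By Theorem~\ref{thm:nest}, it thus suffices to show that a $2$-connected plane graph $H$ whose nests have length at most $d$ has path-width $O(d^2)$.

Let $T$ be a breadth-first search tree of the radial graph, with root $o$. Its depth is at most $r=2d+2$. The duals of the other radial edges form a tree $T^*$ on the cells, which we root at a cell $q_0$ containing $o$. Assign to each cell the vertices of $H$ on the four paths of $T$ from its corners to $o$. This is the standard tree decomposition of a plane graph of small radius~\cite{Eppstein}: a vertex $v$ belongs to the bags of the cells met by walking around the subtree of $T$ below $v$, and these are connected in $T^*$. The bags have size at most $4(r+1)$.

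Let $\sigma(q)=0$ if $q$ has no child in $T^*$. Otherwise let $\sigma(q)$ be the largest value at a child of $q$, increased by one if two children attain it. The descendants of $q$ with value $\sigma(q)$ form a path starting at $q$, and all subtrees hanging from it have smaller values. Add the bag of each cell on this path to path decompositions for the subtrees hanging from that cell, and concatenate the results. By induction, $H$ has path-width less than $4(r+1)(\sigma(q_0)+1)$. It remains to show that $\sigma(q_0)=O(d)$.

For $q\ne q_0$, the cell $q$ and its descendants fill a disk $\Delta_q$ bounded by a fundamental cycle of $T$. The node of this cycle nearest to $o$ is the \emph{apex} of $q$. Since $o\notin\Int\Delta_q$, every node of $\Delta_q$ is the apex or a descendant of it in $T$.

Suppose that $\sigma(q)\ge2$. Then $q$ has four pairwise incomparable descendants with values at least $\sigma(q)-2$. Each of the two boundary edges of $\Delta_q$ at the apex lies in only one cell of $\Delta_q$. So for one of these descendants $q'$, the disk $\Delta_{q'}$ contains neither edge. Now either the apex of $q'$ is deeper in $T$ than that of $q$, or the apices coincide. In the second case the two boundaries share no other node, since they would then share the whole path of $T$ from that node to the apex.

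Start at a child of $q_0$ with value at least $\sigma(q_0)-1$, and repeat the step from $q$ to $q'$ as long as possible. The first case occurs at most $r$ times. The disks $\Delta_q$ at which the second case occurs form a nest, so there are at most $d$ of them. Hence $\sigma(q_0)\le2(r+d)+2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For replications, the size of the basic graphs is a tower of height $\Theta(c)$. For the nothing-new expansions of~\cite{DHM}, we have determined the height only to within the range from $c-3$ to $O(c^2)$. Our argument may lose $O(c)$ exponentiations to changes of breadth at each of $O(c)$ levels, and we do not know whether this can really happen.

We also do not know whether the doubly exponential bound of Theorem~\ref{thm:elem} can be made singly exponential. One exponential is unavoidable in any description that relies on long sashes. Indeed, the $c$-network $N$ in which every series has two members has $2^{c-1}+1$ vertices, and by Lemma~\ref{lem:example} the pair $(G_N,\Gamma_N)$ has no regular sash with more than ten rungs.

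Finally, the largest path-width of a $c$-crossing-critical graph is now known to lie between $\Omega(c)$ and $O(c^2)$, and its order of growth remains open.

\end{document}
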